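\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Dh}{(-\Delta)^{\frac s2}}

\begin{document}

\title[Higher-order Gelfand-Liouville equation]{A short proof of the classification of finite Morse index solutions of the higher-order Gelfand-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fazly, Wei and Yang proved that for $1<s<2$ and $n>2s$ the equation
\[
\Ds u=e^u\quad\text{in }\rn
\]
has no finite Morse index solution, under conditions at infinity, whenever
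\[
\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}<\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}{2})}.
\]
We deduce their theorem from Jensen's inequality and two explicit families of radial test functions. No extension problem, monotonicity formula, Moser iteration or blow-down is used. The argument applies to every order $s>0$, and it shows that their assumption that $\Dh u$ vanishes at infinity can be omitted.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We give an elementary proof of the nonexistence theorem for finite Morse index solutions of the Gelfand-Liouville equation
\begin{equation}\label{main}
\Ds u=e^u\quad\text{in }\rn,\qquad n>2s>0.
\end{equation}
When $s=1$, Farina \cite{f} excluded stable solutions for $n\le9$, and Dancer and Farina \cite{df} excluded solutions that are stable outside a compact set for $3\le n\le 9$. When $s=2$, Dupaigne, Ghergu, Goubet and Warnault \cite{dggw} obtained the range $5\le n\le12$, for solutions such that the spherical means of $\Delta u$ tend to zero. These works rest on Moser iteration. Hyder and Yang \cite{hy} treated $0<s<1$, and Fazly, Wei and Yang \cite{fwy} treated $1<s\le2$. Following the scheme of \cite{ddw}, they combine the iteration with a monotonicity formula and blow the solution down to a homogeneous one. For recent work on the related regularity problem with $0<s<1$, see \cite{x,pz}.

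Let $\Ds$ be the Fourier multiplier with symbol $|\xi|^{2s}$, and let
\[
L_\mu(\rn):=\Big\{u\in L^1_{\rm loc}(\rn):\ \int_{\rn}\frac{|u(x)|}{(1+|x|)^{n+2\mu}}\,dx<\infty\Big\}.
\]
The operator acts on $L_s(\rn)$ by duality with $C_c^\infty(\rn)$, see \eqref{decay} below.

\begin{definition}
A solution of \eqref{main} is a function $u\in L_s(\rn)$ such that $e^u\in L^1_{\rm loc}(\rn)$ and
\begin{equation}\label{weak}
\int_{\rn}u\,\Ds\varphi\,dx=\int_{\rn}e^u\varphi\,dx\quad\text{for all }\varphi\in C_c^\infty(\rn).
\end{equation}
If $s$ is an integer, $L_s(\rn)$ is replaced here by $L^1_{\rm loc}(\rn)$. A solution is stable outside a compact set if, for some $R>0$,
\begin{equation}\label{stability}
\int_{\rn}e^u\psi^2\,dx\le\int_{\rn}|\Dh\psi|^2\,dx\quad\text{for all }\psi\in C_c^\infty(\rn\setminus\overline{B_R}).
\end{equation}
\end{definition}

Classical solutions satisfy \eqref{weak} (see Remark \ref{classical}), and solutions of finite Morse index satisfy \eqref{stability}. Two constants govern the problem:
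\[
\Lambda_{n,s}:=2^{2s}\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})},\qquad
A_{n,s}:=2^{2s}\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}{2})}.
\]
The first is the best constant in the Hardy inequality $\Lambda_{n,s}\int|x|^{-2s}\psi^2\le\int|\Dh\psi|^2$, see \cite{h,ya}. The second appears in the singular solution $u_{n,s}=\log(A_{n,s}|x|^{-2s})$, which is therefore stable exactly when $\Lambda_{n,s}\ge A_{n,s}$. The main theorem of \cite{fwy} reads as follows.

\begin{theoremA}[\cite{fwy}]
Let $1<s<\alpha<2$ and $n>2s$. If \eqref{main} has a solution $u\in C^{2\alpha}(\rn)\cap L_{s/2}(\rn)$ that is stable outside a compact set and satisfies $\Dh u\to0$ at infinity, then $\Lambda_{n,s}\ge A_{n,s}$.
\end{theoremA}

We prove the following statement. It contains Theorem A, by taking $\mu=s/2$, and the nonexistence theorem of \cite{hy}, by taking $\mu=s<1$.

\begin{theorem}\label{main-th}
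Let $n>2s>0$, and let $\mu\le s$ with $0<\mu<1$. If \eqref{main} has a solution $u\in L_\mu(\rn)$ that is stable outside a compact set, then $\Lambda_{n,s}\ge A_{n,s}$, that is,
\[
\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}\ge\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}{2})}.
\]
\end{theorem}

The conclusion is optimal in this class, because $u_{n,s}\in L_\mu(\rn)$.

The proof follows a single quantity, the average $m(r)$ of $u$ against an explicit probability density of scale $r$. The equation expresses $m(1)-m(r)$ as an integral of $e^u$ against a truncation of the fundamental solution $|x|^{2s-n}$. The latter is the square of the formal extremal of the Hardy inequality, so stability bounds this integral with the sharp constant. This bounds $m(r)$ from below, while Jensen's inequality bounds it from above:
\[
-\Big(2s\frac{\Lambda_{n,s}}{A_{n,s}}+o(1)\Big)\log r\ \le\ m(r)\ \le\ -(2s+o(1))\log r\qquad\text{as }r\to\infty.
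\]
The theorem follows by comparing the two sides.

The closest argument known to us is due to Ros-Oton \cite{ro}, who builds on D\'avila, Dupaigne and Montenegro \cite{ddm}. To bound extremal solutions in symmetric domains for $0<s<1$, he tests stability with a power close to the Hardy extremal, tests the equation with its square, and concludes by means of a pointwise bound obtained by blow-up. Truncated Hardy extremals are also used in \cite{ddw,hy,fwy}, where they are applied to the homogeneous limit. Jensen's inequality yields the rate $2s\log r$ in \cite[Lemma 3.2]{hy} and \cite[Lemma 4.12]{fwy}, as a step towards a pointwise bound, after the Moser iteration and in a restricted range of dimensions. What we add is that both tools can be applied to $u$ itself and joined by an exact identity for $m(r)$, so that neither pointwise bounds nor compactness are needed. No result of these papers is used below.

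Section \ref{secpre} recalls standard facts about $\Ds$. Section \ref{secint} contains the proof of Theorem \ref{main-th}. In Section \ref{secfo} we adapt it to a condition at infinity on $\Delta u$, which covers the fourth order equation.

\medskip
\begin{center}Notations:\end{center}
\begin{itemize}
\item[$B_\rho$] the open ball of radius $\rho$ about the origin of $\rn$.
\item[$a$] the positive number $\frac{n-2s}{2}$.
\item[$\omega$] the area $2\pi^{n/2}/\Gamma(\frac n2)$ of the unit sphere.
\item[$C$] a positive constant, not necessarily the same at each occurrence.
\end{itemize}

\section{Preliminaries}\label{secpre}

Let $\varphi\in C_c^\infty(\rn)$. There is a real constant $c_{n,s}$, equal to zero for integer $s$, such that
\begin{equation}\label{kernel}
\Ds\varphi(x)=c_{n,s}\int_{\rn}\frac{\varphi(z)}{|x-z|^{n+2s}}\,dz\quad\text{for }x\notin\operatorname{supp}\varphi.
\end{equation}
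For $s<1$ this is the usual singular integral, and larger $s$ follow by applying powers of $-\Delta$ to it. Using \eqref{kernel} for $|x|\ge4$ and $|\Ds\varphi|\le\int|\xi|^{2s}|\hat\varphi|\,d\xi$ for $|x|\le 4$, we get
\begin{equation}\label{decay}
|\Ds\varphi(x)|\le C\|\varphi\|_{C^{2n}}(1+|x|)^{-n-2s}\quad\text{for }\varphi\in C_c^\infty(B_2).
\end{equation}

Fix a radially nonincreasing $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and set
\[
\zeta_k(x):=\eta(2^{-k}x)-\eta(2^{1-k}x),\qquad k\in\mathbb Z.
\]
Each $\zeta_k$ is nonnegative and supported in $\{2^{k-1}\le|x|<2^{k+1}\}$. Moreover $\sum_k\zeta_k=1$ away from the origin, and $\int_{\rn}|x|^{-n}\zeta_0\,dx=\omega\log2$ by Frullani's integral.

For $r>0$ define
\[
U_r(x):=\frac1{(r^2+|x|^2)^{a}},\qquad
P_r(x):=\frac{\kappa\, r^{2s}}{(r^2+|x|^2)^{a+2s}},\qquad
\kappa:=\frac{\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(s)}.
\]
These are the extremal of the Sobolev inequality \cite{l} and the Poisson kernel of \cite{cs}. The next identities are classical. We include the computation because the constants matter.

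\begin{lemma}\label{identities}
We have $\int_{\rn}P_r\,dx=1$ and, in the sense of distributions,
\[
\Ds|x|^{-a}=\Lambda_{n,s}|x|^{a-n},\qquad \Ds U_r=\gamma P_r,\qquad\text{where }\ 
\gamma:=\frac{4^s\pi^{n/2}\Gamma(s)}{\Gamma(a)}=\frac{\omega A_{n,s}}{2s}.
\]
\end{lemma}

\begin{proof}
The function $(r^2+|x|^2)^{-p}=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-t(r^2+|x|^2)}dt$ is a superposition of Gaussians. Its Fourier transform is therefore
\[
\frac{\pi^{n/2}}{\Gamma(p)}I_p(\xi),\qquad I_p(\xi):=\int_0^\infty t^{p-\frac n2-1}e^{-r^2t-\frac{|\xi|^2}{4t}}\,dt.
\]
For $r=0$ and $0<p<\frac n2$ we have $I_p=\Gamma(\frac n2-p)|\xi/2|^{2p-n}$. Comparing $p=\frac{n-2s}4$ with $p=\frac{n+2s}4$ gives the formula for $|x|^{-a}$. For $r>0$ we have $\hat P_r=r^{2s}I_{\frac n2+s}/\Gamma(s)$, so $\hat P_r(0)=1$. The substitution $t\mapsto|\xi|^2/(4r^2t)$ gives $|\xi|^{2s}I_{\frac n2-s}=(2r)^{2s}I_{\frac n2+s}$, which is the formula for $U_r$.
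\end{proof}

\begin{remark}\label{classical}
Suppose that in Theorem A the equation is read pointwise, as $(-\Delta)^{s-1}(-\Delta u)=e^u$ with $\Delta u\in C^{2\alpha-2}\cap L_{s-1}$. Then \eqref{weak} holds. Indeed, on this class the pointwise and distributional definitions of $(-\Delta)^{s-1}$ agree \cite[Section 2]{si}, so $\int e^u\varphi=-\int w\Delta u$ with $w=(-\Delta)^{s-1}\varphi$. By \eqref{kernel}, $|\nabla^jw|\le C(1+|x|)^{2-j-n-2s}$ for $j\le2$. Replace $w$ by $w\,\eta(\cdot/L)$ and integrate by parts twice. The terms containing derivatives of $\eta$ are bounded by $C\int_{|x|\ge L}|u||x|^{-n-2s}dx$, and letting $L\to\infty$ gives \eqref{weak}.
\end{remark}

\section{Integral Estimates}\label{secint}

\subsection{Testing the stability inequality}
In this subsection we use only \eqref{stability} and $e^u\in L^1_{\rm loc}(\rn)$. Set
\[
M(\rho):=\int_{B_\rho}e^uU_1\,dx.
\]

\begin{lemma}\label{hardy}
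We have $\displaystyle\limsup_{\rho\to\infty}\frac{M(\rho)}{\log\rho}\le\omega\Lambda_{n,s}$.
\end{lemma}

\begin{proof}
Let $\phi_k(x):=|x|^{-a}\zeta_k(x)=2^{-ka}\phi_0(2^{-k}x)$ and $q_k:=\int\phi_k\Ds\phi_0\,dx$. Since $2a+2s=n$, scaling gives $\int\phi_j\Ds\phi_k\,dx=q_{j-k}$. By \eqref{decay}, $\sum_k|q_k|\le\int|x|^{-a}|\Ds\phi_0|\,dx<\infty$, and by Lemma \ref{identities},
\[
\sum_{k\in\mathbb Z}q_k=\int_{\rn}|x|^{-a}\Ds\phi_0\,dx=\Lambda_{n,s}\int_{\rn}|x|^{-n}\zeta_0\,dx=\omega\Lambda_{n,s}\log2.
\]
Fix an integer $K$ with $2^K>R$. The function $\psi=\phi_{K+1}+\dots+\phi_{K+N}$ is admissible in \eqref{stability}, and $\psi^2=|x|^{-2a}\ge U_1$ for $2^{K+1}\le|x|\le2^{K+N}$. Hence
\[
\frac{M(2^{K+N})-M(2^{K+1})}{N}\le\frac1N\int_{\rn}\psi\,\Ds\psi\,dx=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)q_k\longrightarrow\omega\Lambda_{n,s}\log2
\]
as $N\to\infty$. Since $M$ is nondecreasing, the lemma follows.
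\end{proof}

\begin{corollary}\label{weights}
For each $b>\omega\Lambda_{n,s}$ there is $C$ such that, for all $r\ge1$,
\begin{equation}\label{two}
\int_{\rn}e^u(U_1-U_r)\,dx\le b\log r+C,\qquad
\int_{\rn}e^uP_r\,dx\le \kappa\, r^{-2s}(b\log r+C).
\end{equation}
\end{corollary}

\begin{proof}
Put $g_1(t):=1-(1+t^{-2})^{-a}$ and $g_2(t):=(1+t^2)^{-2s}$. From $|x|^{2a}U_r\le U_r/U_1\le1$ we get
\[
U_1-U_r\le U_1\,g_1(|x|/r),\qquad P_r\le\kappa\, r^{-2s}\,U_1\,g_2(|x|/r).
\]
Each $g=g_i$ decreases from $1$ to $0$ on $(0,\infty)$ and decays like a negative power of $t$. Thus $|g'(t)|\,dt$ is a probability measure for which $\log(1+t)$ is integrable. By Lemma \ref{hardy}, $M(\rho)\le b\log(1+\rho)+C$ for all $\rho>0$. Fubini's theorem and $1+rt\le r(1+t)$ now give
\[
\int_{\rn}e^uU_1\,g(|x|/r)\,dx=\int_0^\infty M(rt)\,|g'(t)|\,dt\le b\log r+C.\qedhere
\]
\end{proof}

\subsection{Testing the equation}
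The difference $U_1-U_r$ decays two powers faster than the fundamental solution. This makes it admissible in \eqref{weak} when $\mu<1$.

\begin{lemma}\label{mean}
Let $u\in L_\mu(\rn)$ solve \eqref{main}, with $\mu$ as in Theorem \ref{main-th}, and set $m(r):=\int_{\rn}uP_r\,dx$. Then
\begin{equation}\label{identity}
\gamma\big(m(1)-m(r)\big)=\int_{\rn}e^u(U_1-U_r)\,dx\quad\text{for all }r>1.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $r$ is fixed and constants may depend on it. Let $\Phi:=U_1-U_r>0$ and
\[
\Phi_N:=\Phi\,\eta(2^{-N}\cdot)=\Phi\eta+\sum_{k=1}^N\Phi\zeta_k.
\]
The rescaled pieces
\[
4^{k(a+1)}(\Phi\zeta_k)(2^ky)=a\,\zeta_0(y)\int_1^{r^2}(4^{-k}t+|y|^2)^{-a-1}dt,\qquad k\ge1,
\]
are supported in $\{\frac12\le|y|<2\}$ and bounded in $C^{2n}$ uniformly in $k$. So \eqref{decay}, scaling and $\mu\le s$ give
\begin{equation}\label{piece}
|\Ds(\Phi\zeta_k)(x)|\le\frac{C\,2^{-k(n+2)}}{(1+2^{-k}|x|)^{n+2s}}\le\frac{C\,4^{-k(1-\mu)}}{(1+|x|)^{n+2\mu}}.
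\end{equation}
As $\mu<1$, these bounds are summable. Hence $\Ds\Phi_N$ converges uniformly and is dominated by $C(1+|x|)^{-n-2\mu}$. Since $\Phi_N\to\Phi$ uniformly, the limit is the distribution $\Ds\Phi=\gamma(P_1-P_r)$. Take $\varphi=\Phi_N$ in \eqref{weak} and let $N\to\infty$, using dominated convergence on the left and monotone convergence on the right.
\end{proof}

\subsection{Proof of the main result}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main-th}]
Let $b>\omega\Lambda_{n,s}$ and $r>1$. By \eqref{identity} and the first bound in \eqref{two},
\[
m(r)\ge-\frac b\gamma\log r-C.
\]
Since $P_r\,dx$ is a probability measure, Jensen's inequality and the second bound in \eqref{two} give
\[
m(r)\le\log\int_{\rn}e^uP_r\,dx\le-2s\log r+\log(b\log r+C)+\log\kappa.
\]
The constants do not depend on $r$. Dividing by $\log r$ and letting $r\to\infty$, we obtain $b\ge2s\gamma=\omega A_{n,s}$. As $b>\omega\Lambda_{n,s}$ was arbitrary, $\Lambda_{n,s}\ge A_{n,s}$.
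\end{proof}

\section{The Fourth Order Equation and Related Cases}\label{secfo}

Besides Theorem A, the paper \cite{fwy} treats $s=2$ under the assumption $\Delta u\to0$ at infinity, and mentions in a footnote the same variant for $1<s<2$ and $u\in L_s(\rn)$. Since all our test functions are radial, these cases need only a change in the limit $N\to\infty$ above. Let $\bar u(x)=\bar u(|x|)$ denote the mean of $u$ over the sphere $\partial B_{|x|}$. For $u\in C^2(\rn)$,
\begin{equation}\label{flux}
\bar u'(\rho)=\frac1{\omega\rho^{n-1}}\int_{B_\rho}\Delta u\,dx.
\end{equation}
Thus $\bar u(\rho)=o(\rho^2)$ if $\Delta u$, or merely its spherical mean, tends to zero at infinity.

\begin{theorem}\label{fourth}
Let $s>1$ and $n>2s$. If \eqref{main} has a continuous solution that is stable outside a compact set and satisfies $\bar u(\rho)=o(\rho^2)$ as $\rho\to\infty$, then $\Lambda_{n,s}\ge A_{n,s}$. In particular, $\Delta^2u=e^u$ has no such solution for $5\le n\le12$.
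\end{theorem}

\begin{proof}
Since $s>1$, we have $\bar u\in L_s(\rn)$, and we now set $m(r):=\int\bar uP_r\,dx$. Jensen's inequality, applied on spheres and then to $P_r\,dx$, still gives $m(r)\le\log\int e^uP_r\,dx$. By the argument of Section \ref{secproof}, it suffices to prove \eqref{identity}.

Fix $r>1$, keep the notation of Lemma \ref{mean}, and put $L:=2^N$ and
\[
E_N:=\gamma(P_1-P_r)-\Ds\Phi_N=\sum_{k>N}\Ds(\Phi\zeta_k).
\]
As $\Ds\Phi_N$ is radial, \eqref{weak} gives $\int\bar u\,\Ds\Phi_N\,dx=\int e^u\Phi_N\,dx$. So we must show that $\int\bar uE_N\,dx\to0$. The first inequality in \eqref{piece} yields $|E_N|\le CL^{-n-2}$ everywhere. Since $\Phi\le C|x|^{2s-2-n}$ and $s>1$, formula \eqref{kernel} yields
\[
|E_N(x)|\le C(1+\|\Phi_N\|_{L^1})|x|^{-n-2s}\le CL^{2s-2}|x|^{-n-2s}\quad\text{for }|x|\ge4L.
\]
Hence $E_N\to0$ uniformly, while $\int|x|^2|E_N|\,dx$ stays bounded. Since $\bar u$ is locally bounded and is $o(|x|^2)$ at infinity, $\int\bar uE_N\,dx\to0$.

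For $s=2$ we have $\Lambda_{n,2}=n^2(n-4)^2/16$ and $A_{n,2}=8(n-2)(n-4)$. The conclusion then reads $n^2(n-4)\ge128(n-2)$, which fails for $5\le n\le12$.
\end{proof}

\begin{remark}
The condition at infinity cannot be removed from Theorem \ref{fourth}. For $s=2$ and $5\le n\le12$ there are radial solutions that are stable outside a compact set \cite{bffg}.
\end{remark}

\begin{remark}
For $s=1$ and $u\in C^2(\rn)$, no condition at infinity is needed. Lemma \ref{hardy} gives $\int_{B_\rho}e^u\,dx=O(\rho^{n-2}\log\rho)$, so $\bar u(\rho)=O(\log^2\rho)$ by \eqref{flux}. Then $\bar u\in L_{1/2}(\rn)$, and the proofs of Lemma \ref{mean} and Theorem \ref{main-th} apply with $m(r)=\int\bar uP_r\,dx$. They give $(n-2)^2/4\ge2(n-2)$, that is, $n\ge10$. This is the theorem of Dancer and Farina \cite{df}.
\end{remark}

\end{document}
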